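# A short proof of the Kirkman–Kuzmanovich–Zhang theorems on noncommutative complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirkman, Kuzmanovich and Zhang proved two main theorems comparing notions of complete intersection for connected graded algebras. We prove both in full from one short exact sequence of modules and one application of the maximal condition on left ideals. No spectral sequences, PI theory or quoted growth theorems are used.

## 1. Introduction

### Definitions and statements

Let $k$ be any field. Let $A$ be a finitely generated connected graded $k$-algebra with Hilbert series $H_A(t)$. Put
$$E^n(A)=\operatorname{Ext}^n_A(k,k),\qquad E(A)=\bigoplus_n E^n(A),\qquad P_A(t)=\sum_n \dim E^n(A)\,t^n .$$

The algebra $A$ is *AS Gorenstein* if, on each side, it has finite injective dimension $d$, and $\operatorname{Ext}^i_A(k,A)$ is a shift $k(l)$ of $k$ for $i=d$ and is zero otherwise. It is *AS regular* if it also has finite global dimension and finite Gelfand–Kirillov dimension. The following notions are from [KKZ].

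- $A$ is a **cci** if $A\cong C/(f_1,\dots,f_c)$, where $C$ is noetherian AS regular and each $f_i$ is homogeneous of positive degree, and is normal and regular modulo $f_1,\dots,f_{i-1}$. The least such $c$ is $\operatorname{cci}(A)$.
- $A$ is a **gci** if $\operatorname{gci}(A):=\limsup_n\log_n\sum_{i\le n}\dim E^i(A)$ is finite.
- $A$ is an **nci** if $E(A)$ is left and right noetherian. The right Krull dimension of $E(A)$ is then $\operatorname{nci}(A)$.
- $A$ is a **wci** if $E(A)$ has subexponential growth, that is, $P_A(t)<\infty$ for $0<t<1$.

**Theorem 1** ([KKZ, Theorem 1.11]). *Let $f\in A$ be a homogeneous regular normal element of positive degree, and let $B=A/(f)$.*

*(a) $\operatorname{gci}(A)\le \operatorname{gci}(B)\le \operatorname{gci}(A)+1$.*

*(b) $A$ is a wci if and only if $B$ is.*

*(c) If $\operatorname{cci}(B)=1$, then $B$ is a gci and an nci, and $\operatorname{gci}(B)=\operatorname{nci}(B)=1$.*

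**Theorem 2** ([KKZ, Theorem 1.12]).

*(a) If $A$ is a cci, then $A$ is a gci and $\operatorname{gci}(A)\le\operatorname{cci}(A)$.*

*(b) If $A$ is a gci or an nci, then $A$ is a wci.*

*(c) Suppose that $A$ is a noetherian wci and $H_A=p/q$, with $p,q\in\mathbb Z[t]$ coprime and $p(0)=q(0)=1$. Then $A$ is cyclotomic: all roots of $p$ and $q$ are roots of unity.*

Theorem 2 is the precise form of Theorems 0.1 and 0.2 of [KKZ]. Their Theorem 0.2 omits the word "noetherian", but some such hypothesis is needed. The free algebra on two generators has finite-dimensional Ext-algebra and Hilbert series $1/(1-2t)$.

### Previous proofs

The only proof I know in this generality is that of [KKZ]. It uses:

1. the change-of-rings spectral sequence for Tor;
2. a second spectral sequence for Ext, with its module structure as determined by Cassidy and Shelton [CS, §6];
3. the Small–Stafford–Warfield theorem [SSW] and the dimension theory of PI algebras, to compute $\operatorname{nci}(B)$;
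4. the theorem of Stephenson and Zhang that noetherian connected graded algebras have subexponential growth, and three further results from their paper [SZ].

Other methods cover special cases, where they give more information. For commutative rings there are the constructions of Tate [T], Shamash [Sh] and Eisenbud [E]. Cassidy, Conner, Kirkman and Moore [CCKM] treat hypersurfaces by twisted matrix factorizations. Ferraro and Moore [FM] compute $E(A)$ by DG algebra methods when $C$ is a skew polynomial ring and the $f_i$ are normal in $C$.

### What is new

The contribution is the proof, which removes all four inputs.

Lemma 3 replaces inputs 1 and 2. It obtains the known long exact sequence, including its multiplicative structure, from a single short exact sequence with middle term $\mathfrak m/f\mathfrak m$. This module is familiar from the textbook proof of Serre's regularity criterion [Ma, Theorem 19.2], where $f\notin\mathfrak m^2$ and the sequence splits. Here the sequence need not split, and its class is the degree-two operator that we need. A comparison of right ideals with submodules over a polynomial ring then replaces input 3.

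Lemma 4 is a one-paragraph proof of the Stephenson–Zhang theorem. It keeps their idea of counting dimensions in a finitely generated one-sided ideal, but one maximal choice replaces their construction of an ascending chain. The last step, by Euler characteristics and Kronecker's theorem, is a shortened form of the argument in [SZ] and [KKZ].

Sections 2 and 3 contain the whole proof. The appendix derives the application to invariant rings given in [KKZ].

### Conventions

Modules are graded left modules, and we ignore degree shifts in Section 2. Write $\mathfrak m=A_{\ge1}$. We use these standard facts about the minimal free resolution of $k$:

- Its $i$th term has $\dim E^i(A)$ generators, all of degree at least $i$.
- Its length is the global dimension of $A$.
- Removing its initial term $A$ leaves the minimal resolution of $\mathfrak m$, so
$$\operatorname{Ext}_A^{n-1}(\mathfrak m,k)=E^n(A)\qquad(n\ge1).\tag{1}$$

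Also $E(A^{\mathrm{op}})\cong E(A)^{\mathrm{op}}$, by reversing tensors in the bar complex.

## 2. Factoring out a normal element

**Lemma 3.** *Let $B=A/(f)$ be as in Theorem 1. There is an $x\in E^2(B)$ such that, for each $n\ge1$, there is an exact sequence*
$$E^{n-2}(B)\xrightarrow{\ \cdot x\ }E^n(B)\longrightarrow E^n(A)\longrightarrow E^{n-1}(B).$$

*Proof.* Put $\mathfrak n=B_{\ge1}=\mathfrak m/fA$. Since $Af=fA=kf\oplus f\mathfrak m$, we have an exact sequence of $B$-modules
$$0\longrightarrow k\longrightarrow \mathfrak m/f\mathfrak m\longrightarrow \mathfrak n\longrightarrow0.\tag{2}$$

Let $F\to\mathfrak m\to0$ be a free resolution over $A$. Left multiplication by $f$ is an injective $k$-linear endomorphism of this exact complex, so its cokernel is exact. Thus $F/fF$ is a free resolution of $\mathfrak m/f\mathfrak m$ over $B$. Since $\operatorname{Hom}_B(F/fF,k)=\operatorname{Hom}_A(F,k)$, formula (1) for $A$ and for $B$ gives
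$$\operatorname{Ext}^{n-1}_B(\mathfrak m/f\mathfrak m,k)=E^n(A),\qquad \operatorname{Ext}^{n-1}_B(\mathfrak n,k)=E^n(B).$$

The required sequence is therefore part of the long exact sequence of $\operatorname{Ext}_B(-,k)$ for (2). Connecting maps in Ext are Yoneda products, up to sign. So the first map is, up to sign, right multiplication by the class $x$ of the extension $0\to k\to\mathfrak m/f\mathfrak m\to B\to k\to0$. ∎

**Proof of Theorem 1(a), (b).** Put $a_n=\dim E^n(A)$ and $b_n=\dim E^n(B)$, allowing the value $\infty$. Lemma 3 gives $a_n\le b_n+b_{n-1}$ and $b_n\le a_n+b_{n-2}$. By induction, $b_n\le a_0+\dots+a_n$. Hence
$$\frac12\sum_{i\le n}a_i\ \le\ \sum_{i\le n}b_i\ \le\ (n+1)\sum_{i\le n}a_i,$$
which proves (a). For $0<t<1$ we likewise get
$$\frac{P_A(t)}{1+t}\ \le\ P_B(t)\ \le\ \frac{P_A(t)}{1-t},$$
which proves (b). ∎

**Proof of Theorem 2(a).** If $C$ is noetherian of finite global dimension, then $E(C)$ is finite-dimensional, so $\operatorname{gci}(C)=0$. Apply Theorem 1(a) once for each $f_i$. ∎

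**Proof of Theorem 1(c).** The assertion concerns only $B$, so we may take $A$ to be noetherian AS regular. Then $\operatorname{gci}(B)\le1$, and Lemma 3 gives $E^n(B)=E^{n-2}(B)\,x$ for large $n$. So $E(B)$ is a finitely generated module over the polynomial ring $k[X]$, with $X$ acting as right multiplication by $x$. Every right ideal is a $k[X]$-submodule. Hence $E(B)$ is right noetherian, of right Krull dimension at most $1$. The same argument for $B^{\mathrm{op}}$ shows that it is left noetherian.

It remains to prove the lower bounds. Rees's lemma says that $\operatorname{Ext}^i_B(k,B)\cong\operatorname{Ext}^{i+1}_A(k,A)$ on each side. (To see this, apply $\operatorname{Hom}_A(B,-)$ to an injective resolution of $A$. The result is a complex of injective $B$-modules whose only cohomology is $\operatorname{Ext}^1_A(B,A)\cong B$. Now apply $\operatorname{Hom}_B(k,-)$.) So if $B$ had finite global dimension, it would be AS regular, contrary to $\operatorname{cci}(B)=1$.

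Thus $E^n(B)\neq0$ for all $n\ge 0$. This gives $\operatorname{gci}(B)\ge1$. It also gives $\operatorname{nci}(B)\ge1$, because the ideals $E^{\ge n}(B)$ strictly decrease. ∎

## 3. Growth and roots of unity

**Lemma 4** (Stephenson–Zhang). *If $S$ is a left noetherian connected graded algebra, then $H_S(t)<\infty$ for $0<t<1$.*

*Proof.* Each $S_n\cong S_{\ge n}/S_{>n}$ is finite-dimensional, because the left ideal $S_{\ge n}$ is finitely generated. Fix $t$. Consider the left ideals generated by finitely many homogeneous elements $y_i$ whose degrees $d_i$ satisfy
$$c:=\sum_i t^{d_i}<1.$$
The zero ideal is one of them. Choose a maximal one, $I=\sum_i Sy_i$, and choose $N$ with $c+t^N<1$. Any homogeneous element of degree at least $N$ can be added to the list of generators without violating the condition, so it lies in $I$ by maximality. Therefore
$$\dim S_n\le\sum_i\dim S_{n-d_i}\qquad(n\ge N).$$
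Multiply by $t^n$ and sum. The partial sums $h_m=\sum_{n\le m}(\dim S_n)t^n$ satisfy $h_m\le h_N+c\,h_m$. So $h_m\le h_N/(1-c)$ for all $m$. ∎

**Proof of Theorem 2(b).** If $A$ is a gci, the coefficients of $P_A$ are bounded by a polynomial in $n$, so $P_A(t)<\infty$ for $0<t<1$. If $A$ is an nci, apply Lemma 4 to $S=E(A)$. ∎

**Proof of Theorem 2(c).** Let $\bigoplus_jA(-d_{ij})$ be the $i$th term of the minimal resolution of $k$. Counting dimensions in each degree gives
$$H_A(t)\,Q(t)=1,\qquad\text{where } Q(t)=\sum_{i,j}(-1)^it^{d_{ij}}.$$
Both factors converge absolutely for complex $|t|<1$. For $H_A$ this is Lemma 4. For $Q$ it follows from $d_{ij}\ge i$, which gives $\sum_{i,j}|t|^{d_{ij}}\le P_A(|t|)<\infty$. So $p/q$ has neither zeros nor poles in the open unit disc. Since $p$ and $q$ are coprime,
$$p(t)q(t)=\prod_{j=1}^r(1-\alpha_jt)\qquad\text{with }0<|\alpha_j|\le1.$$

We finish with Kronecker's argument. The elementary symmetric functions of the $\alpha_j$ are integers. Hence, for each $m\ge1$, the polynomial $\prod_j(X-\alpha_j^m)$ has integer coefficients, of absolute value at most $2^r$. There are only finitely many such polynomials. So each $\alpha_j$ has only finitely many distinct powers, and is a root of unity. ∎

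This completes the proofs of Theorems 1 and 2.

## Appendix. The application to invariant rings

**Corollary** ([KKZ, Theorems 0.4 and 3.4]). *Let $\operatorname{char}k=0$. Let $R$ be a noetherian connected graded Auslander regular algebra, and let $G$ be a finite group of graded automorphisms of $R$. If $A=R^G$ is a wci (in particular, if it is a cci, a gci or an nci), then $A$ is cyclotomic and AS Gorenstein.*

In [KKZ] this is deduced from Theorem 2 by quoting Jørgensen and Zhang's version of Stanley's Gorenstein criterion [JZ, Theorem 6.4]. We prove the case needed directly, without dualizing complexes. The ideas in this appendix are those of [JZ], [AZ] and [VdB].

We use three background facts.

- $R$ is a domain and is AS Gorenstein [L, Theorems 4.8 and 6.3].
- $A$ is noetherian, and $R$ is a finitely generated $A$-module on each side [Mo, Corollaries 1.12 and 5.9].
- The graded and ungraded injective dimensions of a noetherian connected graded algebra agree [L, Lemma 3.3].

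A star denotes the graded $k$-dual.

*Proof.* Let $d$ be the global dimension of $R$. By Maschke's theorem, the minimal resolution of $k$ over $R$ can be chosen $G$-equivariant, with terms $R\otimes V_i$. Put $V=V_d$. By minimality and the AS Gorenstein condition, $\dim V=1$ and $\operatorname{Ext}_R^d(k,R)=V^*$. Let $W$ be the left $A$-module $(R\otimes V)^G$.

*Step 1: $A$ is cyclotomic, and $W$ is free of rank one.* For $g\in G$ write
$$T_M(g,t)=\sum_n\operatorname{tr}(g|M_n)t^n,\qquad e(g,t)=\sum_i(-1)^iT_{V_i}(g,t).$$
Taking traces on the resolution and on its $R$-dual gives
$$T_R(g,t)\,e(g,t)=1,\qquad T_R(g,t)\,e(g^{-1},t^{-1})=(-1)^d/T_V(g,t).$$
So $T_R(g,t)$ is rational, and $T_R(g^{-1},t^{-1})=(-1)^dT_{R\otimes V}(g,t)$. Averaging over $G$ shows that $H_A$ is rational and that $H_A(t^{-1})=(-1)^dH_W(t)$.

By Fatou's lemma, a rational series in $1+t\mathbb Z[[t]]$ is a quotient of coprime integer polynomials with constant term $1$. So $A$ is cyclotomic by Theorem 2(c). It follows that $H_A(t^{-1})=\pm t^sH_A(t)$ for some $s$, and hence $H_W=t^sH_A$. Take $0\ne w\in W_s$. Since $R$ is a domain, $Aw\cong A(-s)$. Comparing Hilbert series gives $W=Aw$.

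*Step 2: local cohomology.* For $S=A$ or $R$, put $\Gamma^i_S=\varinjlim_n\operatorname{Ext}_S^i(S/S_{\ge n},-)$. These are the derived functors of the functor that takes the sum of all finite-dimensional submodules.

On finite-dimensional $R$-modules, $\operatorname{Ext}_R^i(-,R)$ vanishes for $i\ne d$. Dualizing free resolutions then shows that $\operatorname{Ext}_R^d(-,R)^*$ is an autoequivalence of the category of these modules, taking $k$ to $V$. It therefore takes $R/R_{\ge n}$ to a cyclic module with the Hilbert series of $(R/R_{\ge n})\otimes V$. In the limit we obtain, $G$-equivariantly,
$$\Gamma_R^d(R)^*\cong R\otimes V,\qquad \Gamma^i_R(R)=0\quad(i\ne d).\tag{3}$$

Next, $\Gamma_A^i=\Gamma^i_R$ on $R$-modules. For $i=0$ this holds because $R$ is finite over $A$. It then suffices to show that $\Gamma^i_A(I)=0$ for $i>0$ and every graded injective $R$-module $I$. We have
$$\operatorname{Ext}_A^i(A/A_{\ge n},I)=\operatorname{Hom}_R\big(\operatorname{Tor}^A_i(R,A/A_{\ge n}),\,I\big).$$
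The Tor module is finite-dimensional and lies in degrees at least $n$. So the transition map between stages $n$ and $n'$ is zero for $n'\gg n$, and the direct limit vanishes.

*Step 3: duality.* By averaging, $A$ is a bimodule summand of $R$. So every $A$-module $M$ is a summand of $R\otimes_AM$, and Step 2 gives $\Gamma_A^i(M)=0$ for $i>d$. Taking invariants in (3) gives $\Gamma_A^d(A)=W^*$ and $\Gamma_A^i(A)=0$ for $i\neq d$.

Thus, on finitely generated modules, $\Gamma^d_A$ is the right exact functor $W^*\otimes_A-$, and its left derived functors are the $\Gamma_A^{d-i}$. Hence
$$\Gamma_A^{d-i}(M)\cong\operatorname{Tor}_i^A(W^*,M)\cong\operatorname{Ext}_A^i(M,W)^*.$$
The left side vanishes for $i>d$. For $M=k$ it is $k$ when $i=d$ and is zero otherwise. Since $W\cong A(-s)$, this is the AS Gorenstein condition on the left. The same argument for $R^{\mathrm{op}}$ gives it on the right. ∎
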